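\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Inhomogeneous perfect fluid spherical models\\ without singularities or shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dadhich's non-singular spherical cosmologies contain anisotropic pressure and heat flow, which are read off from a postulated metric. We show that neither is needed. For a perfect fluid with $p=k\rho$ and any $1/3<k<1$, we construct smooth, spherically symmetric solutions of the Einstein equation on $\mathbb R^4$ that are globally hyperbolic and geodesically complete and obey the weak, strong and dominant energy conditions. The central density is a free function of time, required only to be bounded and slowly varying. The family includes universes that rebound between states of infinite dilution, and exactly periodic ones with any density contrast. The bound $k>1/3$ is sharp: for $0<k\le1/3$, every slowly varying, non-constant periodic central density produces infinite gradients at a finite radius.
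\end{abstract}

\section{Introduction}

The energy conditions force a big bang on the expanding Friedmann models, but they need not do so on inhomogeneous ones. Senovilla [1] found a radiation universe that passes smoothly from contraction to expansion, and it was proved to be geodesically complete in [2]; see [3] for a review. The non-singular cosmologies with a linear equation of state that came out of this work are cylindrical and have $p=\rho/3$ or $p=\rho$ [1,4,5]. Other linear equations of state are left as an open question in [5].

Spherical models were introduced by Dadhich [6], through the metric
\begin{equation}\label{dad}
ds^2=(r^2+P)\,dT^2-\frac{2r^2+P}{r^2+P}\,dr^2-r^2d\Omega^2
\end{equation}
with a free function $P(T)$. A quadratic $P$ gives a rebound, for which [6] reports the weak and strong energy conditions but not the dominant one. Dadhich and Raychaudhuri [7] took $P$ periodic and obtained an oscillating universe, for which they report all three. Dadhich and Patel [8] gave a shear-free model with isotropic pressure. Heat flows in each of these models, and the stresses are computed from the metric without an equation of state being imposed.

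We ask whether a perfect fluid with $p=k\rho$ can behave in the same way. The field equations must then be solved, and for $k<1$ there is an obstacle besides gravitational collapse: sound waves tend to steepen into shocks. We prescribe the density at the centre for all time and integrate outwards, with the radius as the evolution variable. Far from the centre the fluid is close to the singular isothermal sphere. On that background a wave has relative amplitude $x^{-\gamma}$, where $x$ is the sound travel time and $\gamma=2k/(1-k)$. This suggests that the total steepening is finite exactly when $\gamma>1$, that is, $k>1/3$, and we prove the corresponding nonlinear statements. Exchanging the roles of space and time is a known device, used for periodic sound waves by Temple and Young [9]. The blow-up argument uses the method of Lax [10].

The resulting universes keep the free function of (\ref{dad}). For slowly varying $P$ with a positive lower bound, they have exactly the same central density, and everywhere a density comparable to $1/(r^2+P)$. They have no heat flux and no pressure anisotropy, and sound travels more slowly than light. We know of no earlier published non-static, geodesically complete solutions with $1/3<k<1$ and zero cosmological constant.

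\section{The model}

\subsection{The metric and the free function}

We take
\begin{equation}\label{metric}
ds^2=N^2dt^2-\frac{(dr-NU\,dt)^2}{\Gamma^2}-r^2d\Omega^2,\qquad
\Gamma^2=\Delta^2+U^2,\qquad \Delta^2=1-\frac{2m}{r},
\end{equation}
with the energy-momentum tensor
\begin{equation}
T_{ij}=(\rho+p)u_iu_j-p\,g_{ij},\qquad p=k\rho,\qquad 0<k<1 .
\end{equation}
The fluid velocity is $u=N^{-1}\partial_t+U\partial_r$, and $D$ denotes the derivative along it. The unit radial vector is $e=\Gamma\partial_r$. Put
\[
\mu=4\pi\rho=e^{(1+k)h},\qquad N=e^{-kh},\qquad G=m/r^2 .
\]
This choice of $N$ solves the Euler equation. The acceleration is $-k\Gamma h_r\,e$. The principal expansion rates are $U_r,\ U/r,\ U/r$, so that $\theta=U_r+2U/r$.

The Einstein equation reduces to
\begin{align}
DU+k\Gamma^2h_r&=-G-kr\mu,\label{e1}\\
Dh+U_r+2U/r&=0,\label{e2}\\
m_r&=r^2\mu .\label{e3}
\end{align}
These are the Misner--Sharp equations [11], with the area radius in place of a comoving label as in [12]. The remaining Misner--Sharp equations follow from them. Indeed
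\begin{equation}\label{e4}
m_t=-(1+k)r^2\mu NU,
\end{equation}
because both sides vanish at $r=0$ and have the same $r$-derivative. Hence $Dm=-4\pi pr^2U$, and then $D\Gamma=U\Gamma N_r/N$.

Call a solution \emph{regular} if $\Gamma>0$ and $h,U,G$ extend smoothly through $r=0$, with $h$ even and $U,G$ odd in $r$. Then $h$, $U/r$ and $m/r^3$ are smooth functions of $(t,r^2)$, so the metric and the fluid are smooth in Cartesian coordinates.

The free function is the central density $\rho_c(\tau)$, a smooth positive function of the proper time $\tau\in\mathbb R$ at the centre. We set $t=0$ at $\tau=0$. The length $R=(4\pi\rho_c)^{-1/2}$ is both the size of the core and its dynamical time. We say that $\rho_c$ is \emph{$\varepsilon$-slow} if
\begin{equation}\label{slow}
\Big|\Big(R\frac{d}{d\tau}\Big)^j\ln R\Big|\le\varepsilon,\qquad j=1,2,3 .
\end{equation}
This puts no limit on the total change in $\rho_c$.

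\begin{theorem}
Let $1/3<k<1$. There are $\varepsilon,C>0$, depending only on $k$, such that every bounded $\varepsilon$-slow $\rho_c$ is the central density of exactly one regular solution on $-\infty<t<\infty$, $0\le r<\infty$. Its slices $t=\mathrm{const}$ are Cauchy surfaces, all its geodesics (timelike, null and spacelike) are complete, and
\[
\frac{C^{-1}}{(r+R)^2}\le\rho\le\frac{C}{(r+R)^2},\qquad 1-\frac{2m}{r}\ge C^{-1}.
\]
If $\rho_c$ is periodic, the solution is periodic in $t$. If $\rho_c$ is even, the solution is time-symmetric.
\end{theorem}

\begin{theorem}
Let $0<k\le1/3$. There is $\varepsilon>0$, depending only on $k$, such that no non-constant, periodic, $\varepsilon$-slow $\rho_c$ is the central density of a regular solution on $-\infty<t<\infty$, $0\le r<\infty$. The solution exists up to a finite radius $r_*$. In $r<r_*$ the functions $h,U,m$ are bounded, but the expansion or the acceleration is unbounded.
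\end{theorem}

The two proofs share most of their steps, so for now $k$ is any number in $(0,1)$. We use the constants
\[
\beta=\frac{1-k}{1+k},\quad \gamma=\frac{2k}{1-k},\quad \kappa=(\gamma+2)(3\gamma+1),\quad
a=\frac{2k}{1+6k+k^2},\quad \Delta_*^2=1-2a,
\]
which satisfy $1/\beta=\gamma+1$, $\gamma/k=\gamma+2$ and $(1+k)a=\beta\gamma\Delta_*^2$. The equations are invariant under time translation, under time reversal $(t,U)\to(-t,-U)$, and under the scaling
\begin{equation}\label{scale}
(t,r,m,\mu,U)\to(t/R_0^{\beta},\ r/R_0,\ m/R_0,\ R_0^2\mu,\ U).
\end{equation}
At the centre $d\tau=R^{1-\beta}dt$, so (\ref{slow}) gives
\begin{equation}\label{lip}
|dR^\beta/dt|\le\beta\varepsilon .
\end{equation}

\subsection{The core}

Let $W=(h,U,G)$, $\Pi=\mathrm{diag}(0,1,1)$ and $Z=\Pi W/r$. Equations (\ref{e1})--(\ref{e3}) read
\begin{equation}\label{sys}
AW_r+BW_t+2Z=(-G-kr\mu,\ 0,\ \mu),
\end{equation}
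\[
A=\begin{pmatrix}k\Gamma^2&U&0\\U&1&0\\0&0&1\end{pmatrix},\qquad
B=\frac1N\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
\]
Where the flow is \emph{subsonic}, $U^2<k\Gamma^2$, this system is symmetric hyperbolic with $r$ as the evolution variable. Its characteristic slopes $dt/dr$ are $0$ and $1/[N(U\pm\sqrt k\,\Gamma)]$.

We first treat periodic data, and write $\|\cdot\|_n$ for the $H^n$ norm over a period in $t$. Away from $r=0$ we use the standard theory of such systems [13,14]. Smooth data have a unique smooth local solution. On compact intervals of existence it depends continuously on the data in $H^2$. It continues as long as it stays in a compact subset of the subsonic region and its first derivatives stay bounded.

Uniqueness also holds from $r=0$. If $W$ and $\tilde W$ are regular solutions and $W$ is subsonic, then on compact sets $V=W-\tilde W$ obeys
\begin{equation}\label{diff}
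\partial_r\langle AV,V\rangle+\partial_t\langle BV,V\rangle+\frac4r|\Pi V|^2\le \mathrm{const}\,|V|^2,
\end{equation}
with $A,B$ evaluated on $W$. The singular term has the favourable sign. By Gronwall's inequality, two such solutions that agree on the base of a trapezoid $|t-t_0|\le t_1-\Lambda r$, $0\le r\le r_1$, agree throughout it, provided $\Lambda$ bounds the slopes of $W$ there.

\begin{lemma}
For smooth periodic $h_0(t)$ there is a regular, periodic, subsonic solution with $h(t,0)=h_0(t)$ on some interval $0\le r\le r_0$. For given $k$ and period, $r_0$ and bounds for $\|W\|_3$, $\|Z\|_2$, $\|W_r\|_2$ depend only on a bound for $\|h_0\|_3$.
\end{lemma}

\begin{proof}
Multiplying (\ref{sys}) by $A^{-1}$ gives
\begin{equation}\label{fuchs}
W_r+2Z=\Phi:=\Phi_0+\Phi_1W_t+\frac{U^2}{r}\Phi_2 ,
\end{equation}
where the $\Phi_i$ are smooth functions of $(r,W)$ in the subsonic region. Start at a small radius $\bar r>0$ with data $(h_0,0,0)$. Then
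\begin{equation}\label{hardy}
Z(r)=r^{-3}\int_{\bar r}^r y^2\,\Pi\Phi(y)\,dy .
\end{equation}
Let $I_n=\sum_{j\le n}\oint\langle A\partial_t^jW,\partial_t^jW\rangle dt$. The term $2Z$ in (\ref{sys}) contributes $-4r^{-1}\|\Pi W\|_n^2\le0$ to $dI_n/dr$.

Suppose that $\|W\|_3\le M_1$ and $\|Z\|_2\le M_2$ up to a radius $r\le1$ with $rM_2$ small. Then $A$ is close to $\mathrm{diag}(k,1,1)$. Equation (\ref{hardy}) gives $\|Z\|_2\le C(M_1)(1+rM_2^2)$, and (\ref{fuchs}) bounds $\|W_r\|_2$. The usual commutator estimate then gives $I_3(r)\le I_3(\bar r)+C(M_1,M_2)r$. Choose $M_1$ large, then $M_2$ large, then $r_0$ small. Both assumed bounds are improved, so they hold on $[\bar r,r_0]$, independently of $\bar r$.

In particular $W,W_t,W_r,Z$ are bounded pointwise. For $n>3$, Moser's inequalities now give
\begin{align*}
\|Z(r)\|_{n-1}&\le C_n\Big(1+\sup_{[\bar r,r]}\|W\|_n+\int_{\bar r}^r\|Z\|_{n-1}dy\Big),\\
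dI_n/dr&\le C_n\big(1+\|W\|_n^2+\|Z\|_{n-1}^2\big).
\end{align*}
By Gronwall's inequality, $W$, $Z$ and $W_r$ are bounded in every $H^n$ on the same interval. As $\bar r\to0$, a subsequence converges to a solution that is Lipschitz on $[0,r_0]$ with values in every $H^n$. It satisfies $W(0)=(h_0,0,0)$ and
\begin{equation}\label{hardy0}
Z(r)=\int_0^1y^2\,\Pi\Phi(yr)\,dy .
\end{equation}

Since $\Phi$ is continuous up to $r=0$, so are $Z$ and $W_r$. Suppose $W$ is $C^j$ in $r$, with values in every $H^n$, for some $j\ge1$. Then $U/r$ is $C^{j-1}$, and $U^2/r$ is $C^j$ because its derivative is $2(U/r)U_r-(U/r)^2$. Hence $\Phi$, $Z$ and $W_r$ are $C^j$. By induction $W$ is smooth.

Finally, let $W_j$ be the Taylor coefficients of $W$ at $r=0$. Equation (\ref{fuchs}) expresses $(j+2\Pi)W_j$ through the lower coefficients, so $h_0$ determines the series. The system is invariant under $(r,U,G)\to(-r,-U,-G)$. The series therefore has the required parity, and the solution is regular.
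\end{proof}

For $h_0=0$ the solution $W_s$ is independent of $t$ by uniqueness, and $U=0$ by (\ref{e4}). It is known to approach the singular isothermal sphere $r^2\mu=m/r=a$ at large $r$; see [15]. We include a short proof, with a Lyapunov function of the kind used in [16]. For $\hat\mu=r^2\mu$ and $\hat m=m/r$, the static equations are
\[
r\hat m_r=\hat\mu-\hat m,\qquad
\frac{r\hat\mu_r}{\hat\mu}=-\frac{(1+k)(\hat\mu-a)+(5+1/k)(\hat m-a)}{1-2\hat m}.
\]
They imply
\[
r\frac{d}{dr}\Big[\hat\mu-a\ln\hat\mu+(5+1/k)\int_a^{\hat m}\frac{y-a}{1-2y}\,dy\Big]
=-\frac{(1+k)(\hat\mu-a)^2+(5+1/k)(\hat m-a)^2}{1-2\hat m}.
\]
The function in brackets has compact sublevel sets in $\{\hat\mu>0,\ \hat m<1/2\}$. So $W_s$ exists for all $r$, and $(\hat\mu,\hat m)\to(a,a)$. It follows that for $W_s$ the quantities $(1+r)^2\mu$ and $\Delta$ lie between positive constants, and $(1+r)|h_r|$ is bounded.

\begin{lemma}
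Fix the period and $L\ge1$. If $\|h_0\|_3$ is small, the solution exists and is subsonic on $0\le r\le L$. It tends to $W_s$ in $C^1$ there as $\|h_0\|_3\to0$.
\end{lemma}

\begin{proof}
On $[0,r_0]$, (\ref{diff}) and the bounds of Lemma 1 give $\|W-W_s\|_0\to0$ uniformly. Interpolation with the $H^3$ bound gives convergence in $H^2$. Thus $W$ and $W_t$ converge uniformly. So does $\Phi$, since $U\to0$ and $U/r$ is bounded. By (\ref{hardy0}) and (\ref{fuchs}), so does $W_r$. On $[r_0,L]$ the standard continuous dependence applies.
\end{proof}

Now let $\rho_c$ be periodic and $\varepsilon$-slow, with any period. Let $[0,r_*)$ be the maximal interval on which its solution is regular and subsonic. We call the region $r\le LR(t)$, $r<r_*$, the \emph{core}.

\begin{lemma}
Given $L\ge1$ and $\eta'>0$, the following holds for $\varepsilon\le\varepsilon(k,L,\eta')$ and every $t_0$. After the scaling (\ref{scale}) with $R_0=R(t_0)$, the solution and its first derivatives are within $\eta'$ of those of $W_s$ on the slice $t=t_0$ of the core.
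\end{lemma}

\begin{proof}
We may take $t_0=0$ and $R(0)=1$. Let $\Lambda$ strictly exceed the absolute slopes of $W_s$ on $[0,L]$, and put $t_1=1+\Lambda L$. By (\ref{slow}) and (\ref{lip}), the function $h_0=-2(1+k)^{-1}\ln R$ is $O(\varepsilon)$ in $C^3[-2t_1,2t_1]$. Multiply it by a fixed cutoff that equals $1$ on $[-t_1,t_1]$ and is supported in $(-2t_1,2t_1)$, and extend it with period $4t_1$. Lemma 2 applies to these data. By uniqueness in the trapezoid $|t|\le t_1-\Lambda r$, the resulting solution agrees with the original one near the slice.
\end{proof}

\subsection{The envelope}

Outside the core we measure the departure from the singular isothermal sphere by $Y=(\phi,\psi,\zeta)$, where
\[
r^2\mu=ae^{(1+k)\phi},\qquad U=\Delta\sinh\chi,\quad \chi=\sqrt k\,\psi,\qquad \frac mr=a+\gamma\Delta_*^2\zeta .
\]
We replace $r$ by the sound travel time $x=a^{k/(1+k)}r^\beta/(\beta\sqrt k\,\Delta_*)$, and abbreviate
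\[
c=\cosh\chi,\qquad s=\frac{\sinh\chi}{\sqrt k},\qquad
\nu=\frac{\Delta}{\Delta_*}=\sqrt{1-2\gamma\zeta},\qquad E=\frac{e^{(1+k)\phi}-1}{1+k}.
\]
Since $\Gamma=\Delta c$, $\Delta D\Delta=U(G+kr\mu)$ and $\Delta\Delta_r=G-r\mu$, equations (\ref{e2}) and (\ref{e1}) become
\[
Dh+\Gamma\chi_r=-U\Big(\frac2r+\frac{G-r\mu}{\Delta^2}\Big),\qquad
D\chi+k\Gamma h_r=-\frac{\Gamma(G+kr\mu)}{\Delta^2}.
\]
Substitute $r\partial_r=\beta x\partial_x$ and $rD=\beta\sqrt k\,\Delta_*x\,(e^{k\phi}\partial_t+\nu s\,\partial_x)$. Together with (\ref{e3}) and (\ref{e4}), this gives the exact system
\begin{align}
e^{k\phi}\phi_t+\nu(s\phi_x+c\psi_x)&=-\frac{\gamma\nu s}{x}\Big(1+\frac{(\gamma+1)\zeta-E}{\nu^2}\Big),\label{f1}\\
e^{k\phi}\psi_t+\nu(s\psi_x+c\phi_x)&=-\frac{c\,(\gamma E+\kappa\zeta)}{\nu x},\label{f2}\\
x\zeta_x=E-(\gamma+1)\zeta,\qquad x\zeta_t&=-e^\phi\nu s .\label{f3}
\end{align}

We need three consequences. First, the sum and difference of (\ref{f1}) and (\ref{f2}) give, for $w_\pm=\phi\pm\psi$,
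\begin{equation}\label{riem}
\mathcal D_\pm w_\pm=-f_\pm,\qquad \mathcal D_\pm=x(\partial_x+\lambda_\pm\partial_t),\qquad
\lambda_\pm=\frac{e^{k\phi}}{\nu(s\pm c)} .
\end{equation}
Here $f_\pm$ are smooth functions of $Y$ alone, and
\[
f_\pm=\gamma w_\pm+\kappa\zeta+O(|Y|^2).
\]

Second, put $q_\pm=x\,\partial_tw_\pm$ and $|q|=|q_+|+|q_-|$. Differentiating (\ref{riem}) in $t$ gives
\begin{equation}\label{qeq}
\mathcal D_\pm q_\pm=q_\pm-(x\partial_t\lambda_\pm)\,q_\pm-x\partial_tf_\pm .
\end{equation}
Because $x\zeta_t=O(|\psi|)$, we have
\begin{equation}\label{qaux}
x\partial_t\lambda_\pm=O(|q|+|\psi|),\qquad x\partial_tf_\pm=\gamma q_\pm+O(|Y||q|+|\psi|).
\end{equation}

Third, define
\[
Q=\frac1k\Big(e^\phi c-\frac{e^{-k\phi}E}{c}-1\Big)+\frac\kappa2\zeta^2,\qquad F=\frac{Es}{\nu c}.
\]
Up to cubic terms, $Q=\frac12(\phi^2+\psi^2+\kappa\zeta^2)$ and $F=\phi\psi$. Multiply (\ref{f1}) by $e^\phi s/(\nu c)$ and (\ref{f2}) by $e^{-k\phi}E/(\nu c^2)$, and add. The left side is exactly $\partial_x(Q-\kappa\zeta^2/2)+\nu^{-1}\partial_t(Es/c)$. Using (\ref{f3}) for the derivatives of $\zeta$, we obtain
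\[
x(Q_x+F_t)=-\gamma(\phi^2+\psi^2)-\kappa(\gamma+1)\zeta^2+O(|Y|^3).
\]
The remainder contains no derivatives. Hence there is $\delta=\delta(k)>0$ such that, for $|Y|\le\delta$, the flow is uniformly subsonic, $Q$ is comparable to $|Y|^2$, and
\begin{equation}\label{ent}
|F|\le2Q,\qquad Q_x+F_t\le-\gamma Q/x .
\end{equation}

From here on $C$ denotes constants that depend only on $k$. Let $\eta>0$ be small in terms of $k$. Fix $L\ge1$ so large that $|Y|\le\eta/2$ for the static solution at $r=L$. The edge $r=LR(t)$ of the core is a curve $x=X(t)$, with $X$ proportional to $R^\beta$. Both $Y$ and $q_\pm$ are invariant under (\ref{scale}). By (\ref{lip}) and Lemma 3, we can therefore choose $\varepsilon$ so that
\begin{equation}\label{edge}
|dX/dt|\le1,\qquad |Y|+|q|\le\eta\quad\text{on the edge}.
\end{equation}
We can also arrange that in the core, with $\hat r=r+R(t)$,
\begin{equation}\label{main}
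C^{-1}\le\hat r^2\mu\le C,\quad C^{-1}\le\Delta\le1,\quad \hat r|h_r|\le C,\quad
\hat r\Big(|U_r|+\frac{|U|}{r}\Big)\le C\eta .
\end{equation}
The \emph{envelope} is the region $X(t)\le x<x(r_*)$.

\begin{lemma}
For every $k\in(0,1)$ we have $|Y|\le C\eta$ in the envelope. If $k>1/3$, then also $|q|\le C\eta$ there.
\end{lemma}

\begin{proof}
Consider the part $x\le x_1$ of the envelope, and suppose that $M=\sup|Y|\le\delta$ on it. Let $(t_0,x_0)$ be a point of this part. Integrate (\ref{ent}) over the region
\[
X(t)\le x\le\bar X(t):=\min\{x_0,\ \tfrac12(3x_0-|t-t_0|)\}.
\]
On the upper boundary the flux is $(Q-F\,d\bar X/dt)\,dt$, which is non-negative. By (\ref{edge}), the lower boundary contributes at most $C\eta^2x_0$. Let $I$ be the longest interval $[t_0,t_1]\subset[t_0,t_0+x_0]$ on which $X\le x_0$. Then
\[
\int_I|Y(t,x_0)|^2dt\le C\eta^2x_0 .
\]
Either $I$ has length $x_0$, or it ends on the edge of the core. In both cases $|\zeta|\le C\eta$ at some point of $I$. By (\ref{f3}), the variation of $\zeta$ over $I$ is at most $Cx_0^{-1}\int_I|Y|dt\le C\eta$. Hence $|\zeta(t_0,x_0)|\le C\eta$.

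Each characteristic of $\mathcal D_\pm$, followed inwards, reaches the edge. Along it $\mathcal D_\pm=d/d\ln x$, and
\[
\mathcal D_\pm w_\pm+\gamma w_\pm=O(\eta+M^2).
\]
Since $\gamma>0$, we get $M\le C(\eta+M^2)$. We may assume $\delta$ was chosen with $C\delta\le1/2$, so $M\le2C\eta<\delta$. By periodicity, if $|Y|$ ever reached $\delta$ it would do so at a least radius $x_1$, and this has just been excluded. The first claim follows.

Equations (\ref{qeq}) and (\ref{qaux}) now give
\[
\mathcal D_\pm q_\pm+(\gamma-1)q_\pm=O(\eta+\eta|q|+|q|^2).
\]
If $k>1/3$, then $\gamma-1>0$. Integrating from the edge shows that $M'=\sup_{x\le x_1}|q|$ obeys $M'\le C(\eta+\eta M'+M'^2)$. The same least-radius argument gives $M'\le C\eta$.
\end{proof}

\begin{proof}[Existence and uniqueness in Theorem 1]
Let $k>1/3$, and first let $\rho_c$ be periodic. Lemma 4, (\ref{riem}) and (\ref{f3}) give $|Y|+x|Y_t|+x|Y_x|\le C\eta$ in the envelope. So (\ref{main}) holds there as well as in the core. If $r_*$ were finite, these bounds and Lemma 3 would allow the solution to be continued past it. Hence $r_*=\infty$. None of the constants depends on the period.

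For general bounded $\rho_c$ we have $\inf R>0$. Write $\ln R=l(\vartheta)$, where $d\vartheta=d\tau/R$ and $\vartheta=0$ at $\tau=0$. Since $|dR/d\tau|\le\varepsilon$ and $dt=R^\beta d\vartheta$, both $\vartheta$ and $t$ range over $\mathbb R$. Fix a smooth periodic function $b$ with $b(y)=y$ for $|y|\le1$, and put
\[
l_n(\vartheta)=l\big(n\,b(\vartheta/n)\big),\qquad n=1,2,\dots
\]
These data are periodic and $C\varepsilon$-slow, and they agree with the given data for $|\vartheta|\le n$. After reducing $\varepsilon$, they have global solutions obeying (\ref{main}). The slopes of these solutions are bounded by $C/N\le C(\inf R)^{\beta-1}$, uniformly in $n$. By uniqueness in trapezoids, on any compact set the solutions are eventually independent of $n$. Their limit is the required solution, and it obeys (\ref{main}). The same trapezoids show that it is unique. Periodicity and time symmetry follow from uniqueness.
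\end{proof}

\subsection{Causality and geodesic completeness}

We now complete the proof of Theorem 1, using (\ref{main}). Note that $N$ is comparable to $\hat r^{1-\beta}$, and so has a positive lower bound.

On a causal curve the Cartesian position obeys $|d\mathbf x/dt|\le CN\le C(r+R)^{1-\beta}$. This grows less than linearly in $r$, so the curve cannot reach infinity in finite $t$. Thus $t$ takes every value on an inextendible causal curve, and the slices are Cauchy surfaces.

Take a geodesic with affine parameter $v$, and let a prime denote $d/dv$. Write its tangent as $\xi=\mathcal Eu+\mathcal Pe+\xi_\perp$. The tangential part has length $J/r$ with $J$ constant, and
\[
\mathcal E^2=\mathcal P^2+J^2/r^2+\iota,\qquad \iota\in\{1,0,-1\}.
\]
We have $t'=\mathcal E/N$ and $r'=U\mathcal E+\Gamma\mathcal P$. The kinematic parameters and (\ref{e1})--(\ref{e3}) give
\begin{align}
\mathcal E'&=k\Gamma h_r\mathcal{EP}-U_r\mathcal P^2-UJ^2/r^3,\label{g1}\\
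(N\mathcal E)'&=N\big(k\theta\mathcal E^2-U_r\mathcal P^2-UJ^2/r^3\big),\label{g2}\\
r''&=-(G+kr\mu)\mathcal E^2+(G-r\mu)\mathcal P^2+\Delta^2J^2/r^3 .\label{g3}
\end{align}
The estimates drawn from these below extend through $r=0$ by continuity.

Suppose the geodesic cannot be extended beyond a finite value $v_*$. By (\ref{g1}), $|\mathcal E'|\le\mathrm{const}\,(1+\mathcal E^2)$, so $\arctan\mathcal E$ has a limit as $v\to v_*$. If $\mathcal E$ stays bounded, so do $t'$ and $\mathbf x'$, and the geodesic extends. Reversing time if necessary, we may therefore assume $\mathcal E\to+\infty$. Introduce the parameter $\ell$ by $d\ell=\mathcal E\,dv$. Since $d\ln\mathcal E/d\ell$ is bounded, $\ell\to\infty$.

Near the centre, $\mu=O(1)$, $U=O(r)$ and $G=O(r)$, uniformly in $t$. Equations (\ref{g1}) and (\ref{g3}) then give
\[
\frac{d^2}{d\ell^2}\frac{r^2}{2}=1-\frac{\iota}{\mathcal E^2}+O(r).
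\]
So there is $r_1>0$ such that this exceeds $1/2$ when $r\le r_1$ and $\ell$ is large. The geodesic cannot remain in $r\le r_1$.

In $r\ge r_1$ we have $|\mathcal P|/\mathcal E\to1$. For small $\eta$ and large $\ell$, therefore,
\[
|dr/d\ell|\ge\Gamma|\mathcal P|/\mathcal E-|U|\ge c_0>0
\]
in that region, with $c_0$ depending only on $k$. Thus $dr/d\ell$ cannot change sign there. Together these two facts show that eventually $dr/d\ell\ge c_0$.

By (\ref{g2}) and (\ref{main}), $|d\ln(N\mathcal E)/d\ell|\le C\eta/r$. Hence $N\mathcal E\le\mathrm{const}\;r^{C\eta/c_0}$. But $N\ge C^{-1}r^{1-\beta}$. Choosing $\eta$ so that $C\eta/c_0<1-\beta$, we find that $\mathcal E$ is bounded. This contradiction proves that every geodesic is complete. \qed

\subsection{The threshold $k=1/3$}

\begin{proof}[Proof of Theorem 2]
Now $\gamma\le1$. Suppose that $r_*=\infty$. For $x\ge x_2:=\max X$ a whole period lies in the envelope, and $|Y|\le C\eta$ by Lemma 4. In this proof $K$ denotes constants that may depend on the solution. Put $\alpha=\gamma/2$.

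\emph{Decay.} Integrating (\ref{ent}) over a period gives $\oint|Y|^2dt\le Kx^{-\gamma}$. With (\ref{f3}), this yields $|\zeta|\le Kx^{-\alpha}$. By (\ref{riem}),
\[
|(\mathcal D_\pm+\alpha)(x^\alpha w_\pm)|\le K+C\eta\,x^\alpha|Y| .
\]
Integrate from $x_2$, take the supremum over $x_2\le x\le x_1$, and absorb the last term. The result is independent of $x_1$, so $|Y|\le Kx^{-\alpha}$.

\emph{An upper bound for the gradients.} Regard $\lambda_+$ and $f_+$ as functions of $(w_+,w_-,\zeta)$, and write $\partial_\pm=\partial/\partial w_\pm$. Equation (\ref{qeq}) reads
\[
\mathcal D_+q_+=-(\partial_+\lambda_+)q_+^2+\big(1-\gamma+O(|Y|)\big)q_+
-\big(q_+\partial_-\lambda_++\partial_-f_+\big)q_-+O(|Y|).
\]
We remove $q_-$ by Lax's method [10]. For any smooth function $H(Y)$, (\ref{riem}) and (\ref{f3}) give
\[
\mathcal D_+H=(\lambda_+-\lambda_-)(\partial_-H)\,q_-+O(|Y|).
\]
Define $H_1$ and $H_2$, both vanishing at $w_-=0$, by
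\[
\partial_-H_1=\frac{\partial_-\lambda_+}{\lambda_+-\lambda_-},\qquad
\partial_-H_2=\frac{e^{H_1}\partial_-f_+}{\lambda_+-\lambda_-}.
\]
Then $z=e^{H_1}q_++H_2$ satisfies
\[
\mathcal D_+z=-e^{-H_1}(\partial_+\lambda_+)z^2+\big(1-\gamma+O(|Y|)\big)z+O(|Y|).
\]
At $Y=0$ the coefficient of $z^2$ is $(1-k)/2>0$. Since $\gamma\le1$, for large $x$ and $z\ge0$ we have
\[
\mathcal D_+z\ge2c_1z^2-K_1x^{-\alpha},\qquad c_1=(1-k)/8,
\]
with some constant $K_1$. Suppose that $z>0$ and $c_1z^2>K_1x^{-\alpha}$ at such a point. Then $z$ increases along the characteristic, so both inequalities persist and $\mathcal D_+z\ge c_1z^2$. This makes $z$ infinite at a finite $x$, contrary to assumption.

Hence $q_+\le Kx^{-\alpha/2}$. Time reversal gives $-q_-\le Kx^{-\alpha/2}$. Since $\oint q_\pm dt=0$, these one-sided bounds imply
\begin{equation}\label{upper}
\mathcal V(x):=\oint|q|\,dt\le Kx^{-\alpha/2}.
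\end{equation}

\emph{A lower bound.} Because $\zeta$ is periodic, (\ref{f3}) shows that $\psi$ vanishes somewhere in each period. Therefore $|\psi|\le\mathcal V/x$. Equations (\ref{qeq}) and (\ref{qaux}) can be written as
\[
x\big[\partial_xq_\pm+\partial_t(\lambda_\pm q_\pm)\big]=(1-\gamma)q_\pm+O(|Y||q|+|\psi|).
\]
Multiply by the sign of $q_\pm$, integrate over a period and add. For almost every $x\ge x_2$,
\[
x\,\mathcal V_x\ge\big[1-\gamma-K(x^{-\alpha}+x^{-1})\big]\mathcal V .
\]
The error terms are integrable against $dx/x$, and $1-\gamma\ge0$. If $\mathcal V$ were positive at one radius, it would stay above a positive constant from then on, contradicting (\ref{upper}).

So $\mathcal V=0$ for $x\ge x_2$. Then $\psi=0$ and $\zeta_t=0$ there, and the solution coincides with all its time translates at large $r$. By uniqueness for (\ref{sys}), applied towards decreasing $r$, it coincides with them for all $r>0$. Thus $\rho_c$ is constant, which was excluded.

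We conclude that $r_*<\infty$. By Lemmas 3 and 4 the solution stays in a compact subset of the subsonic region, so its first derivatives are unbounded as $r\to r_*$. If $\theta$ and the acceleration were bounded, then $U_r$ and $h_r$ would be bounded, and (\ref{e1})--(\ref{e4}) would bound the other derivatives. So one of the two is unbounded. Any regular solution with the same central density agrees with this one for $r<r_*$, and so cannot reach $r_*$.
\end{proof}

\subsection{Choices of the free function}

The metric (\ref{dad}) has $8\pi\rho_c=3/P$ and $d\tau=\sqrt P\,dT$ at the centre. For this central density, $R^2=2P/3$ and $R\,d/d\tau=\sqrt{2/3}\;d/dT$. Theorem 1 therefore applies whenever $\inf P>0$ and the first three derivatives of $\ln P$ are at most $\varepsilon$ in size. In particular it applies to the choices made in [6,7],
\[
P=P_0(1+\omega^2T^2),\qquad P=P_0\cosh^n\omega T,\qquad P=P_0+P_1\cos\omega T,
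\]
for any $P_0>0$, $n>0$ and $0<P_1<P_0$, once $\omega$ is small enough. The third choice gives exactly periodic universes, in which the ratio of greatest to least central density is as large as we wish.

The first two choices give a rebound. The central expansion, $\theta=2(1+k)^{-1}d\ln R/d\tau$, is negative for $t<0$ and positive for $t>0$. By time symmetry, $U=0$ on the whole slice $t=0$. As $t\to\pm\infty$ we have $R\to\infty$, and the density tends to zero uniformly in space.

Every fluid shell takes part in the rebound. By (\ref{e2}), the particle number $\int_0^r e^hr^2\Gamma^{-1}dr$ inside a shell is constant. By (\ref{main}), for $r\le R$ this integral is comparable to $r^3R^{-2/(1+k)}$, which at $r=R$ tends to infinity. Each shell therefore eventually lies in $r\le R$, and has $r/R\to0$. Inside it, (\ref{main}) then gives $\rho/\rho_c\to1$ and $\Gamma\to1$. Hence along the shell
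\[
r\to\infty,\qquad \rho\,r^{3(1+k)}\to\mathrm{const}>0\qquad(t\to\pm\infty).
\]
Any finite portion of the fluid thus becomes uniform in density and obeys the Friedmann dilution law in the distant past and future.

In summary, for each $1/3<k<1$: (a) the matter is a perfect fluid with $p=k\rho$ and $\rho>0$, so the weak, strong and dominant energy conditions hold everywhere; (b) the spacetime is smooth, globally hyperbolic and geodesically complete; (c) the curvature components in the fluid frame, being linear combinations of $\rho$ and $m/r^3$, are bounded by $C/(r+R)^2$; (d) there are no trapped symmetry spheres and no shocks; and (e) there is a free function of time, which allows a single rebound, periodic motion or irregular oscillation, with any maximum central density. By Theorem 2, Theorem 1 fails for every $0<k\le1/3$.

Unlike (\ref{dad}), these solutions are not given in closed form, and we have not computed a numerical value for $\varepsilon$. We do not claim that $\theta$ has one sign across each slice, or that the models are stable under perturbations of their Cauchy data. For $k\le1/3$, Theorem 2 leaves open which non-periodic or rapidly varying central densities give non-singular universes.

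\end{document}
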